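\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inn}{\mathrm{Inner}}
\newcommand{\Out}{\mathrm{Out}}

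\title[Formal neighborhoods of leaves]{A short proof of the classification
of formal neighborhoods of leaves of a singular foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Fischer
and Laurent-Gengoux, of formal singular foliations with prescribed leaf and
transverse model.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Near a point of a leaf $L$, a singular foliation is the product of an open
subset of $L$ with a singular foliation $\cT_0$ that vanishes at the origin of
$\R^d$, called its transverse model. Along the whole leaf this product can be
twisted.

\begin{question}
Given $L$ and $\cT_0$, what are the possible twists, up to formal isomorphism
along $L$?
\end{question}

For regular foliations the answer is the holonomy representation.
Laurent-Gengoux and Ryvkin \cite{LGR} showed that there is no twist when $L$
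is simply connected and $\cT_0$ vanishes quadratically. Francis
\cite{Francis}, and Bischoff, del Pino and Witte \cite{BDW}, treated the model
made of all vector fields vanishing to a given order. The general answer is
due to Fischer and Laurent-Gengoux \cite{FLG}, and comes in two forms. The
twists are classified by a Galois cover of $L$, together with an extension of
this cover to
\begin{enumerate}
\item a principal bundle for a group $H$ of symmetries of $\cT_0$, in general
infinite-dimensional \cite[Theorem 2.16]{FLG}, or equivalently
\item a principal bundle for a finite-dimensional quotient of $H$
\cite[Theorem 3.1]{FLG}.
\end{enumerate}
We prove both forms, for all $L$ and $\cT_0$, as Theorems \ref{thm:I} and
\ref{thm:II}.

The only earlier proof we know is that of \cite{FLG}. For the first form, it
chooses a formal tubular neighborhood and a connection tangent to the
foliation, and builds the bundle by parallel transport, using an
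Ambrose--Singer type statement. It then checks independence of the choices and
compares with an inverse construction. For the second form, it lifts bundles
and their isomorphisms through an infinite tower of quotient groups, removing
a \v Cech obstruction at each order.

Here one gluing lemma replaces both arguments. The foliations in question are
glued from copies of the product, so they are classified by $H^1(L,\cA)$,
where $\cA$ is the sheaf of \emph{all} automorphisms of the product. Let
$\cS\subset\cA$ consist of those that preserve the projection to $L$. Both
sheaves map onto the sheaf $\cG$ of smooth maps into one finite-dimensional
Lie group. Both kernels consist of exponentials $e^Z$, which can be cut off as
$e^{\chi Z}$ with a bump function $\chi$. This alone gives bijections
\[
H^1(L,\cA)\xrightarrow{\ \sim\ }H^1(L,\cG)\xleftarrow{\ \sim\ }H^1(L,\cS),
\]
and these are the two theorems. No tubular neighborhood, connection or
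obstruction class is needed.

Several ingredients are borrowed. The statements, the groups, the gluing of
products along a cocycle and the role of quadratic inner symmetries come from
\cite{FLG}, although no result of that paper is used. Local triviality is
proved by the usual induction for the splitting theorem, see
\cite[Proposition 1.12]{AS} and \cite[Proposition 1.4]{AZ}. The gluing lemma
belongs to the classical theory of non-abelian cohomology and soft sheaves of
groups, see \cite{Frenkel,DD}. Dividing the automorphism sheaf of a local
model by a unipotent subsheaf is the method of Batchelor \cite{Batchelor} and
Green \cite{Green} for supermanifolds. What we add is the computation of
$\cA$ (Propositions \ref{prop:aut} and \ref{prop:G}), which makes this method
apply. Only textbook facts are used without proof.

\medskip
\noindent\textbf{Conventions:}

$\bullet$ The manifold $L$ is connected and second countable, so $\pi_1(L)$ is
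countable. Lie groups may have uncountably many components. Isomorphisms of
objects over $L$ cover the identity of $L$.

$\bullet$ A \emph{Galois cover} of $L$ is a connected principal bundle for a
discrete group. This group is then a quotient of $\pi_1(L)$.

$\bullet$ For a sheaf of groups $\cE$ on $L$, an \emph{$\cE$-torsor} is a sheaf
of right $\cE$-sets locally isomorphic to $\cE$. The set $H^1(L,\cE)$ consists
of isomorphism classes of torsors or, equivalently, of classes of \v Cech
$1$-cocycles.

\section{Formal singular foliations and their symmetries}

\subsection{Formal neighborhoods and product foliations}

Let $R=\R[[x_1,\dots,x_d]]$, with maximal ideal $\m$. We identify derivations
of $R$ with elements of $R^d$. A \emph{formal singular foliation near $0$} is
a submodule $\cT\subset\m R^d$ closed under brackets. It is finitely generated
since $R$ is Noetherian.

A map from a manifold to $R$ is \emph{smooth} if all its coefficients are. Let
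$\cO$ be the sheaf $U\mapsto C^\infty(U,R)=C^\infty(U)[[x_1,\dots,x_d]]$ on
$L$, filtered by the powers of $\cI=(x_1,\dots,x_d)$. A \emph{formal
neighborhood} of $L$ is a sheaf of filtered $\R$-algebras locally isomorphic
to $\cO$. The local isomorphisms are its \emph{charts}, and its derivations
are its \emph{vector fields}. In a chart, with coordinates $y_1,\dots,y_n$ on
$L$, a vector field reads
\[
X=\sum_i a_i\partial_{y_i}+\sum_j b_j\partial_{x_j},\qquad a_i,b_j\in\cO .
\]
The second sum is the \emph{vertical part} $X^v$, a smooth map to $R^d$. We
call $X$ \emph{vertical} if $X=X^v$.

\begin{deff}
A \emph{formal singular foliation along the leaf $L$} is a formal neighborhood
together with a locally finitely generated sheaf of modules $\cF$ of vector
fields, closed under brackets, whose sections preserve $\cI$ and whose values
span $T_\ell L$ at each $\ell\in L$.

In a chart, the values at $\ell$ of the vertical sections of $\cF$ form a
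formal singular foliation $\cT_\ell$ near $0$. A \emph{transverse model} of
$\cF$ is any conjugate of such a $\cT_\ell$ by an automorphism of $R$.
\end{deff}

The basic example is the \emph{product} $\cF_\cT$, generated over $\cO$ by
$\cT$ and the vector fields on $L$.

\begin{lemma}\label{lem:closed}
The module $\cT$ is $\m$-adically closed. A vector field $X$ belongs to
$\cF_\cT$ if and only if $X^v(y)\in\cT$ for all $y$. In particular, $\cF_\cT$
is closed under $\cI$-adic limits.
\end{lemma}

\begin{proof}
Choose an $R$-linear map $\rho\colon R^r\to R^d$ with image $\cT$. Each $R^p$
is the dual of the vector space $E_p$ spanned by its coefficient functionals.
A coefficient of $\rho(f)$ involves only finitely many coefficients of $f$, so
$\rho$ is the transpose of a linear map $\lambda\colon E_d\to E_r$. Choose a
linear map $\mu$ with $\lambda\mu\lambda=\lambda$, and let $\sigma$ be its
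transpose. Then $\rho\sigma\rho=\rho$, and a coefficient of $\sigma(Y)$
involves only finitely many coefficients of $Y$. Hence
$\cT=\ker(1-\rho\sigma)$ is closed. Moreover, a smooth $\cT$-valued map $Y$
equals $\rho(\sigma Y)$ with $\sigma Y$ smooth, so it is an $\cO$-linear
combination of generators of $\cT$.
\end{proof}

\subsection{Inner and outer symmetries}

From now on we fix $\cT_0$ and write $\cF_0=\cF_{\cT_0}$. Let $\Diff$ be the
group of automorphisms of the algebra $R$. For an element of $\Diff$ or of
$\m R^d$, we denote by $j^k$ the induced operator on the finite-dimensional
space $R/\m^{k+1}$. Each $X\in\m R^d$ has an exponential $e^X\in\Diff$, given
by $j^ke^X=e^{j^kX}$. A map $g$ into a subgroup of $\Diff$ is \emph{smooth} if
all the matrix-valued maps $j^kg$ are smooth. This is the diffeology of
\cite{FLG}. By Lemma \ref{lem:closed}, for $X\in\m R^d$,
\begin{equation}\label{eq:jets}
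X\in\cT_0\quad\Longleftrightarrow\quad j^kX\in j^k\cT_0\ \text{ for all }k .
\end{equation}

Put $(\cT_0)_{\geq2}=\cT_0\cap\ker j^1$, and consider the groups
\[
\Sym=\{g\in\Diff: g^{-1}\cT_0\,g=\cT_0\},\qquad
\Inn=\langle e^X: X\in\cT_0\rangle,\qquad
N=\langle e^X: X\in(\cT_0)_{\geq2}\rangle .
\]
The last one is denoted by $\Inn(\cT_0)_{\geq2}$ in \cite{FLG}. The groups
$j^k\Inn$ and $j^kN$ are the connected, not necessarily closed, matrix Lie
groups with Lie algebras $j^k\cT_0$ and $j^k(\cT_0)_{\geq2}$. In particular
$j^k\Inn$ normalizes $j^k\cT_0$, so $\Inn\subset\Sym$ by \eqref{eq:jets}. Since
$g^{-1}e^Xg=e^{g^{-1}Xg}$, both $\Inn$ and $N$ are normal in $\Sym$. We set
$\Out=\Sym/\Inn$.

\begin{deff}
A smooth map $g$ from a manifold to $\Sym$ is \emph{admissible} if the
$1$-form $g^{-1}dg$ takes values in $\cT_0$.
\end{deff}

By the Leibniz rule, products and inverses of admissible maps are admissible.
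The admissible maps on open subsets of $L$ thus form a sheaf of groups $\cS$.

We recall a standard fact on Lie subgroups, see
\cite[Theorems 1.62 and 3.19]{Warner}. Let $\Lambda\subset\mathrm{GL}_p(\R)$ be
a connected Lie subgroup, $M$ a connected manifold, $y_0\in M$, and
$f\colon M\to\mathrm{GL}_p(\R)$ a smooth map. The following are equivalent:
\begin{enumerate}
\item[(L1)] $f^{-1}df$ takes values in the Lie algebra of $\Lambda$;
\item[(L2)] $f(M)$ is contained in countably many cosets $a\Lambda$;
\item[(L3)] $f(y_0)^{-1}f$ is a smooth map into the Lie group $\Lambda$.
\end{enumerate}
Indeed, the cosets are the leaves of a foliation, and each of them meets a
foliation chart in countably many plaques. So each condition says that $f$
locally stays in one plaque.

\begin{lemma}\label{lem:countable}
Let $H$ be a group with $\Inn\subset H\subset\Sym$ and $H/\Inn$ countable. Then
every smooth map $g$ into $H$ is admissible.
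\end{lemma}

\begin{proof}
Apply (L2)$\Rightarrow$(L1) to $j^kg$ and $\Lambda=j^k\Inn$, and use
\eqref{eq:jets}.
\end{proof}

\subsection{Automorphisms of the product}

Let $\cA$ be the sheaf of automorphisms $\Phi$ of the formal neighborhood
$\cO$ such that $\Phi^{-1}\cF_0\Phi=\cF_0$. There are two sources of such
automorphisms.

First, a smooth map $g\colon U\to\Diff$ acts on $\cO|_U$ by
$(gF)(y)=g(y)(F(y))$. For vertical $Y$ we have
\begin{equation}\label{eq:gauge}
(g^{-1}Yg)(y)=g(y)^{-1}\,Y(y)\,g(y),\qquad
g^{-1}\circ\partial_{y_i}\circ g
=\partial_{y_i}+g^{-1}\frac{\partial g}{\partial y_i}.
\end{equation}
By Lemma \ref{lem:closed}, $g$ preserves $\cF_0$ exactly when it is
admissible. In particular $\cS\subset\cA$.

Second, call an operator \emph{raising} if it maps $\cI^k$ to $\cI^{k+1}$ for
all $k\geq0$. Power series in raising operators converge $\cI$-adically. The
series $\exp$ and $\log$ are inverse bijections between raising vector fields
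and automorphisms $\theta$ with $\theta-1$ raising.\footnote{To see that
$\log\theta$ is a derivation, note that modulo each $\cI^k$ the operator
$e^{t\log\theta}$ is polynomial in $t$. It is multiplicative for integer $t$,
hence for all $t$. Now differentiate at $t=0$.} We define the sheaf
\[
\cK=\{e^Z: Z\text{ is a raising section of }\cF_0\}.
\]

\begin{prop}\label{prop:aut}
\leavevmode
\begin{enumerate}
\item $\cK$ is a sheaf of normal subgroups of $\cA$.
\item $N=\exp\,(\cT_0)_{\geq2}$, and $\cS\cap\cK$ is the sheaf of smooth maps
into $N$.
\item Every automorphism $\Phi$ of $\cO|_U$ factors as $g\,e^Z$, where
$g\colon U\to\Diff$ is smooth, $Z$ is raising and $Z^v=0$. Consequently
$\cA=\cS\cdot\cK$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sheaf $\cF_0$ is closed under brackets and $\cI$-adic limits. So the
formula $e^{-Z}Xe^Z=\sum_p(-\mathrm{ad}_Z)^pX/p!$ gives $\cK\subset\cA$, and
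the Baker--Campbell--Hausdorff formula shows that $\cK$ is a sheaf of groups.
It is normal because conjugation by $\cA$ preserves the raising sections of
$\cF_0$.

(2) When $L$ is a point, (1) says that $\exp\,(\cT_0)_{\geq2}$ is a group, so
it equals $N$. The second claim follows, since $\exp$ of a vertical field and
$\log$ of a map into $\Diff$ are computed pointwise on $L$.

(3) The map induced by $\Phi$ on $\cO/\cI=C^\infty$ is the identity, because
$f(y)$ is the only constant $c$ for which the germ of $f-c$ at $y$ is not
invertible. Hence $\Phi$ induces a $C^\infty$-linear automorphism of
$\cI/\cI^2$, and the formula $g(y)(x_j)=\Phi(x_j)(y)$ defines a smooth map
$g\colon U\to\Diff$. The automorphism $\theta=g^{-1}\Phi$ fixes each $x_j$ and
is the identity modulo $\cI$. So $\theta-1$ is raising, and $Z=\log\theta$
kills each $x_j$, that is, $Z^v=0$. Thus $e^Z\in\cK$. If $\Phi\in\cA$, then
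$g=\Phi e^{-Z}\in\cA$, so $g$ is admissible.
\end{proof}

\subsection{The transverse model}

\begin{prop}\label{prop:split}
A formal singular foliation $\cF$ along the leaf $L$ has transverse model
$\cT_0$ if and only if it is isomorphic to $\cF_0$ near every point of $L$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We show by induction on $n=\dim L$ that, in any chart and
near any point $\ell$, there is a smooth map $g$ into $\Diff$ such that
$g^{-1}\cF g$ is a product. This is clear for $n=0$. For $n>0$, work on a
small coordinate cube centered at $\ell$, and put $t=y_n$. Modulo each
$\cI^k$, the two differential equations below are finite-dimensional linear
equations with parameters. They therefore have unique smooth invertible
solutions on the whole cube.

Choose sections $\xi_i$ of $\cF$ with value $\partial_{y_i}$ at $\ell$. The
matrix $(\xi_i(y_j))$ is invertible over $\cO$ near $\ell$, so $\cF$ contains a
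field $\partial_t+Y$ with $Y$ vertical and valued in $\m R^d$. Solve
\[
\partial g/\partial t=-Yg,\qquad g|_{t=0}=1 .
\]
The solution lies in $\Diff$ because $Y$ is a derivation. By \eqref{eq:gauge},
conjugation by $g$ turns $\partial_t+Y$ into $\partial_t$. So we may assume
that $\partial_t\in\cF$.

Then $\cF$ is generated by $\partial_t$ and a finite column $E=(E_a)$ of fields
with $E_a(t)=0$, and any section of $\cF$ that kills $t$ is a combination of
the $E_a$. In particular $[\partial_t,E]=AE$ for a matrix $A$ over $\cO$. Solve
\[
\partial B/\partial t=-BA,\qquad B|_{t=0}=1 .
\]
Replacing $E$ by $BE$ makes the $E_a$ independent of $t$. Their brackets kill
$t$, so they are combinations of the $E_a$. Hence the $E_a$ generate a formal
singular foliation along the leaf $\{t=0\}$. The induction hypothesis makes it
a product, by a map that is independent of $t$ and thus fixes $\partial_t$.

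\textbf{Step 2.} By \eqref{eq:gauge}, the product found in Step 1 is $\cF_\cT$
with $\cT$ conjugate to $\cT_\ell$. Now suppose that
$\Phi^{-1}\cF_\cT\Phi=\cF_{\cT'}$ on a nonempty open set, and write
$\Phi=g\,e^Z$ as in Proposition \ref{prop:aut}(3). Since $Z^v=0$, part (1) of
that proposition shows that $e^Z$ preserves every product. So
$g^{-1}\cF_\cT\,g=\cF_{\cT'}$, and $g(y)$ conjugates $\cT$ to $\cT'$. Therefore
the conjugacy class of $\cT_\ell$ is independent of the chart and locally
constant in $\ell$. As $L$ is connected, the result follows.
\end{proof}

\subsection{A finite-dimensional group of symmetries}

\begin{prop}\label{prop:G}
The group $G=\Sym/N$ has a Lie group structure, of dimension
$\dim\cT_0/(\cT_0)_{\geq2}\leq d^2$, such that a map into $G$ is smooth if and
only if it locally lifts to an admissible map. The identity component is
$G^0=\Inn/N$, so that $G/G^0=\Out$.
\end{prop}

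\begin{proof}
Let $V$ be a vector space complement of $(\cT_0)_{\geq2}$ in $\cT_0$, so that
$j^1\colon V\to j^1\cT_0$ is an isomorphism. Choose an open ball $W\subset V$
around $0$ on which $v\mapsto j^1e^v$ is a diffeomorphism onto an open subset
of the Lie group $j^1\Inn$. For $s\in\Sym$, define
\[
c_s\colon W\to G,\qquad v\mapsto s\,e^vN .
\]
This map is injective since $j^1N=1$. Its lift $v\mapsto se^v$ is admissible
by Lemma \ref{lem:countable}.

\emph{Claim. If $g$ is admissible and $g(y_0)N=c_s(v_0)$, then near $y_0$ we
have $g(y)N=c_s(v(y))$ for a smooth $W$-valued map $v$.}

By (L1)$\Rightarrow$(L3), $j^1(s^{-1}g)$ is a smooth map into $j^1\Inn$ near
$y_0$. On a connected neighborhood of $y_0$ it thus equals $j^1e^{v}$, with $v$
smooth and $v(y_0)=v_0$. The map $u=e^{-v}s^{-1}g$ is admissible, with $j^1u=1$
and $u(y_0)\in N$. Hence $u^{-1}du$ takes values in $(\cT_0)_{\geq2}$. By
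(L1)$\Rightarrow$(L3) again, $j^ku$ takes values in
$j^kN=\exp j^k(\cT_0)_{\geq2}$ for every $k$. So $\log u$ takes values in
$(\cT_0)_{\geq2}$ by \eqref{eq:jets}, and $u$ takes values in $N$. This proves
the claim.

Applied to the maps $v\mapsto s'e^v$, the claim shows that the $c_s$ form a
smooth atlas. Applied to arbitrary $g$, it shows that the smooth maps into $G$
are as stated. The group operations are smooth, since products and inverses of
admissible maps are admissible. Points are closed, so the topological group
$G$ is Hausdorff. Finally, $G^0$ is generated by $c_1(W)\subset\Inn/N$, and it
contains the smooth curve $t\mapsto e^{tX}N$ for every $X\in\cT_0$. So
$G^0=\Inn/N$.
\end{proof}

Let $\cG$ be the sheaf of smooth maps from open subsets of $L$ to $G$.
Propositions \ref{prop:aut} and \ref{prop:G} together say that
\begin{equation}\label{eq:quot}
\cA/\cK\;\simeq\;\cS/(\cS\cap\cK)\;\simeq\;\cG .
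\end{equation}

\section{Classification I: Leaf Data}

We first recall the classifying objects of \cite{FLG}. For a subgroup
$H\subset\Sym$, principal $H$-bundles are understood diffeologically: they are
locally trivial, and their transition functions and isomorphisms are given by
smooth maps into $H$. If $P$ is such a bundle and $\psi\in\Sym$, we write
$P^\psi$ for $P$ regarded as a $\psi^{-1}H\psi$-bundle through conjugation.

\begin{deff}\label{def:data}
A \emph{leaf datum} $(\tilde L,H,P)$ consists of
\begin{enumerate}
\item[(a)] a Galois cover $\tilde L\to L$,
\item[(b)] a group $\Inn\subset H\subset\Sym$, with an identification of
$H/\Inn$ with the group of this cover,
\item[(c)] a principal $H$-bundle $P\to L$ such that $P/\Inn\simeq\tilde L$ as
principal bundles.
\end{enumerate}
Two leaf data are \emph{equivalent} if $H'=\psi^{-1}H\psi$ and
$P'\simeq P^\psi$ for some $\psi\in\Sym$. Their covers are then isomorphic.

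A morphism $\Xi\colon\pi_1(L,\ell)\to\Out$ determines items (a) and (b): take
the cover defined by $\ker\Xi$, and let $H$ be the preimage of
$\operatorname{im}\Xi$ in $\Sym$. A \emph{holonomy pair} $(\Xi,P)$ is such a
morphism together with a bundle as in (c). Two pairs are \emph{equivalent} if
$\Xi'=\psi^{-1}\Xi\psi$ and $P'\simeq P^\psi$ for some $\psi\in\Sym$.
\end{deff}

\begin{rem}
For holonomy pairs, the requirement that the bundle extend the cover is
explicit in \cite[Theorem 3.1(iii)]{FLG} and has to be understood in
\cite[Theorem 2.16(iii)]{FLG}. Without it, $L=S^1$ and
$\cT_0=\langle x\partial_x\rangle$ would give three pairs for two foliations.
\end{rem}

\subsection{A gluing lemma}

Call a sheaf on $L$ \emph{soft} if every section defined near a compact set
agrees, near that set, with a global section.

\begin{lemma}\label{lem:glue}
Let $q\colon\cE\to\cE'$ be a locally surjective morphism of sheaves of groups
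on $L$ with soft kernel. Then $H^1(L,\cE)\to H^1(L,\cE')$ is a bijection.
\end{lemma}

\begin{proof}
Fix an $\cE'$-torsor $Q$. A \emph{lift} over an open set $U$ is an
$\cE|_U$-torsor $P$ with a $q$-equivariant map $P\to Q|_U$. It suffices to show
that a lift over $L$ exists and is unique up to isomorphism.

Lifts exist locally, since $Q$ is locally trivial. Any two are locally
isomorphic, since a section of $Q$ lifts locally to both. Where $P$ has a
section $p$, its automorphisms as a lift are the maps $pa\mapsto p\kappa a$
with $\kappa$ a section of $\ker q$.

\textbf{Step 1: Any two lifts $P,P'$ over an open set $U$ are isomorphic.}
Choose compact sets $C_1,C_2,\dots\subset U$ whose interiors cover $U$, so
small that near $C_i$ there are a section of $P$ and an isomorphism of lifts
$f_i\colon P\to P'$. Suppose that an isomorphism $f$ is given near
$C=C_1\cup\dots\cup C_{i-1}$. Near $C\cap C_i$, the automorphism $f_i^{-1}f$ is
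a section of $\ker q$. By softness, it extends to an automorphism $\kappa$ of
$P$ near $C_i$. Then $f$ and $f_i\kappa$ agree on an open set
$\Omega\supset C\cap C_i$. The compact sets $C\setminus\Omega$ and
$C_i\setminus\Omega$ have disjoint neighborhoods, so $f$ and $f_i\kappa$
combine into an isomorphism near $C\cup C_i$ that equals $f$ near $C$. The
successive isomorphisms stabilize on the interior of each $C_i$, and so define
an isomorphism over $U$.

\textbf{Step 2: A lift over $L$ exists.}
Cover $L$ by open sets $U_1,U_2,\dots$ carrying lifts $P_1,P_2,\dots$. By
Step 1, a lift over $U=U_1\cup\dots\cup U_{i-1}$ is isomorphic to $P_i$ over
$U\cap U_i$. Gluing the two extends it to $U\cup U_i$; with only two open sets,
there is no cocycle condition. The union of the successive extensions is a
lift over $L$.
\end{proof}

\subsection{From foliations to principal bundles}

Let $\mathrm{Fol}(L,\cT_0)$ be the set of isomorphism classes of formal
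singular foliations along the leaf $L$ with transverse model $\cT_0$.

\begin{prop}\label{prop:main}
The inclusion $\cS\subset\cA$ and the projection $\cA\to\cG$ induce bijections
\[
H^1(L,\cS)\xrightarrow{\ \sim\ }H^1(L,\cA)=\mathrm{Fol}(L,\cT_0)
\xrightarrow{\ \sim\ }H^1(L,\cG).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:split}, the foliations in question are the objects
locally isomorphic to $(\cO,\cF_0)$. Their transition functions form
$\cA$-valued cocycles, every cocycle arises by gluing sheaves, and isomorphic
objects correspond to cohomologous cocycles. This is the equality in the
middle.

The sheaves $\cK$ and $\cS\cap\cK$ are soft. Indeed, let $e^Z\in\cK(U)$, let
$C\subset U$ be compact, and take $\chi\in C^\infty_c(U)$ equal to $1$ near
$C$. Then $\chi Z$, extended by zero, is a global raising section of $\cF_0$,
and it is vertical if $Z$ is. So $e^{\chi Z}$ is the required global section.

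By \eqref{eq:quot} and Lemma \ref{lem:glue}, the second arrow and the composite
of the two arrows are bijective. Hence so is the first.
\end{proof}

\subsection{Conclusion}

It remains to pass from bundles to their connected components.

\begin{theorem}[Fischer--Laurent-Gengoux]\label{thm:I}
For every connected manifold $L$ and every formal singular foliation $\cT_0$
near $0\in\R^d$, the following sets are in natural bijection:
\begin{enumerate}
\item[(i)] isomorphism classes of formal singular foliations along the leaf
$L$ with transverse model $\cT_0$;
\item[(ii)] equivalence classes of leaf data $(\tilde L,H,P)$;
\item[(iii)] equivalence classes of holonomy pairs $(\Xi,P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:main}, the set (i) is $H^1(L,\cS)$. This set
classifies principal $\Sym$-bundles $Q$, where transition functions and
isomorphisms are required to be admissible. By Proposition \ref{prop:G},
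admissible maps are locally constant modulo $\Inn$. So $Q/\Inn$ is a principal
bundle for the discrete group $\Out$.

Choose a connected component $\tilde L$ of $Q/\Inn$. It is a Galois cover, whose
group is its stabilizer $\Gamma\subset\Out$. Let $H\subset\Sym$ and
$P\subset Q$ be the preimages of $\Gamma$ and $\tilde L$. Then $(\tilde L,H,P)$
is a leaf datum, and $Q=P\times_H\Sym$.

Conversely, for any leaf datum the group $H/\Inn$ is countable. By Lemma
\ref{lem:countable}, transition functions and isomorphisms of $H$-bundles are
admissible. So $Q=P\times_H\Sym$ has a well-defined class in $H^1(L,\cS)$, and
the datum is recovered from the component $P/\Inn$ of $Q/\Inn$.

The group $\Sym$ permutes the components of $Q/\Inn$ transitively. Moving the
chosen one by $\psi$ replaces $H$ by $\psi^{-1}H\psi$ and $P$ by
$P\psi\simeq P^\psi$. Hence the leaf data that give the class of $Q$ form
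exactly one equivalence class. This matches (i) with (ii).

For (iii), choose a point of $Q/\Inn$ over $\ell$ instead of a component. It
determines a component, hence a bundle $P$, and also a monodromy morphism
$\Xi\colon\pi_1(L,\ell)\to\Out$ with image $\Gamma$. By covering theory,
$(\Xi,P)$ is a holonomy pair, and every holonomy pair arises in this way from
$Q=P\times_H\Sym$. The group $\Sym$ is transitive on the points over $\ell$,
and moving the point by $\psi$ replaces $(\Xi,P)$ by
$(\psi^{-1}\Xi\psi,P^\psi)$.
\end{proof}

\begin{rem}
The foliation attached to a leaf datum is obtained by gluing copies of $\cF_0$
with the transition functions of $P$. This is the reconstruction of
\cite[Section 2.2]{FLG}, so the correspondence is the same as in that paper.
\end{rem}

\section{Classification II: Finite-Dimensional Bundles}

For $H$ as in Definition \ref{def:data}, the quotient
$H/N=H/\Inn(\cT_0)_{\geq2}$ is an open subgroup of $G$ with countably many
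components. It is thus an ordinary finite-dimensional Lie group. By Lemma
\ref{lem:countable} and Proposition \ref{prop:G}, its smooth structure is the
quotient of the diffeology of $H$. We define \emph{reduced} leaf data,
\emph{reduced} holonomy pairs and their equivalences as in Definition
\ref{def:data}, with (c) replaced by a principal $H/N$-bundle $\bar P$ such
that $\bar P/G^0\simeq\tilde L$. An element $\psi\in\Inn$ fixes $H$, $\Xi$ and
the isomorphism class of $\bar P$, so the equivalences amount to an action of
$\Out$.

\begin{theorem}[Fischer--Laurent-Gengoux]\label{thm:II}
For $L$ and $\cT_0$ as in Theorem \ref{thm:I}, the following sets are in
natural bijection:
\begin{enumerate}
\item[(i)] isomorphism classes of formal singular foliations along the leaf
$L$ with transverse model $\cT_0$;
\item[(ii)] equivalence classes of reduced leaf data $(\tilde L,H,\bar P)$;
\item[(iii)] equivalence classes of reduced holonomy pairs $(\Xi,\bar P)$.
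\end{enumerate}
The bundles of the two theorems are related by $\bar P=P/N$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:main}, the set (i) is $H^1(L,\cG)$, the set of
isomorphism classes of principal $G$-bundles $\bar Q$. Choose a component, or a
point over $\ell$, of the $\Out$-bundle $\bar Q/G^0$, and argue as in Theorem
\ref{thm:I} with $G$, $G^0$, $H/N$ in place of $\Sym$, $\Inn$, $H$. The last
assertion holds because $H^1(L,\cS)\to H^1(L,\cG)$ sends $Q$ to $Q/N$.
\end{proof}

The main particular cases of \cite[Section 3]{FLG} can be read off from the
group $G$.

\begin{cor}
If $\cT_0$ vanishes quadratically, then $\mathrm{Fol}(L,\cT_0)$ is the set of
conjugacy classes of morphisms $\pi_1(L)\to\Out$. If $L$ is simply connected,
it is the set of isomorphism classes of principal $G^0$-bundles modulo the
action of $\Out$. If $L$ is contractible, it contains only the product.
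\end{cor}

\begin{proof}
In the first case $G=\Out$ is discrete. In the second, $\Xi$ is trivial and
$H/N=G^0$. In the third, every principal $G$-bundle is trivial.
\end{proof}

\end{document}
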